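\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\MI}{\mathbf I}
\newcommand{\dist}{\mathsf d}
\newcommand{\Em}{\mathcal E}
\newcommand{\bu}{\mathbf u}

\begin{document}

\title[Birkhoff spectra for powers modulo one]{Mixed multifractal spectra of Birkhoff averages for powers of real numbers modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11K55, 11J71, 28A80, 37C45}
\thanks{{\it Keywords}: mixed multifractal spectra; Besicovitch--Eggleston sets; distribution modulo one; generic points; Fisher information}

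\begin{abstract}
For the sequences $(x^n)$ and $(x\theta^n)$, where $\theta>1$ is any real number, we determine the Hausdorff dimension of the set of $x$ for which the sequence has prescribed ergodic statistics modulo one. For the mixed Birkhoff spectra of countably many observables we obtain conditional variational bounds, which coincide in an explicit range. No Markov structure and no Diophantine condition is assumed. In particular, Eggleston's formula extends to the powers $x^n$, to every transcendental base and to rational bases such as $3/2$.
\end{abstract}
\maketitle

\section{Introduction}

The digits of a real number $x$ in an integer base $b$ record the positions of $xb^n$ modulo one. Borel showed that they are equidistributed for almost every $x$. Besicovitch \cite{Bes} and Eggleston \cite{Egg} measured the exceptions: the frequency vector $(\alpha_i)$ occurs on a set of Hausdorff dimension $-\sum_i\alpha_i\log\alpha_i/\log b$. Colebrook \cite{Col} did the same for a prescribed limiting distribution of $(xb^n)$.

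These results grew into the multifractal analysis of Birkhoff averages. Mixed spectra of countably many observables were described by Fan, Jordan, Liao and Rams \cite{FJLR} for uniformly expanding maps with infinitely many branches, and by Jaerisch and Takahasi \cite{JT} for Markov maps with neutral periodic points. In both works the level sets are built by gluing orbit segments.

Borel's theorem has two classical extensions in which no interval map is present. For almost every $x$, the sequence $(x\theta^n)$ is equidistributed modulo one for a given real $\theta>1$ (Weyl), and so is $(x^n)$ if $x>1$ (Koksma); see \cite{Bug}. Here the fractional part of one term does not determine the next. It also takes the integer part, which remembers the whole past, so gluing is impossible. Mahler's question \cite{Mah}, whether $x(3/2)^n$ can stay in $[0,1/2)$ modulo one for some $x>0$, is a well-known instance of the difficulty; see also \cite{FLP}.

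Several things are known about the exceptional $x$. They form sets of full dimension \cite{ET,Pol,dM}. Shrinking target problems for $(x^n)$ were solved in \cite{BLR}. Pisot ratios, for which a finite symbolic coding exists, were studied in \cite{FSS}. Large deviations were obtained in \cite{AGKPR} for integer ratios, for ratios tending to infinity and for certain random sequences. We know of no published analogue of Eggleston's formula for $(x^n)$, for a transcendental $\theta$, or for $\theta=3/2$.

In this paper we prove such formulas. They follow from one theorem which covers all real ratios.

\subsection{Statement of the main result}
Let $\T=\R/\Z$ and let $J$ be a compact interval. A sequence $(u_n)_{n\ge0}$ of $C^1$ functions on $J$ with positive derivatives is {\it almost geometric} if $u_{n+1}'/u_n'$ converges uniformly to a function $\theta\colon J\to(1,\infty)$, and one of the following holds:
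\begin{itemize}
\item[(T)] $\theta(x)$ is transcendental for all but countably many $x\in J$.
\item[(A)] $\theta$ is an algebraic constant with minimal polynomial $\sum_jq_jz^j$ over $\Z$, and $\sum_jq_ju_{n+j}=0$ for all $n\geq0$.
\end{itemize}
Examples are $x\theta^n$ for any real $\theta>1$, the powers $x^{n+1}$ on $J\subset(1,\infty)$, and $xa_n$ for positive $a_n$ such that $a_{n+1}/a_n$ has a transcendental limit greater than $1$.

In case (T) put $\Sigma=\T^\Z$ and $u_n=0$ for $n<0$. In case (A) put
$$\Sigma=\Big\{y\in\T^\Z\colon\sum_jq_jy_{n+j}=0\ \ \forall n\in\Z\Big\},$$
and define $u_n$ for $n<0$ by the recurrence. Then $\bu(x)=(u_n(x)\bmod1)_{n\in\Z}$ belongs to $\Sigma$. Let $\sigma$ be the left shift and $\M$ the set of $\sigma$-invariant probability measures on $\Sigma$. The {\it entropy deficiency} of $\mu\in\M$ is
\begin{equation}\label{defI}
I(\mu)=\begin{cases}\sup_n\frac1nD(\mu_{[n]}\|{\rm Leb})&\text{in case (T)},\\ \log M(\theta)-h(\mu)&\text{in case (A)}.\end{cases}
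\end{equation}
Here $\mu_{[n]}$ is the law of $n$ consecutive coordinates, $D$ is relative entropy, $M(\theta)$ is the Mahler measure of the minimal polynomial, and $h$ is the Kolmogorov--Sinai entropy. With $\chi=\log\max_J\theta$, put
$$\dim(\mu)=1-\frac{I(\mu)}{\chi},\qquad \dim^+(\mu)=\int\max\{\dim(\nu),0\}\,d\tau_\mu(\nu),$$
where $\tau_\mu$ is the ergodic decomposition of $\mu$. The number $\dim(\mu)$ can be negative.

Write $\Em_n(y)=\frac1n\sum_{j<n}\delta_{\sigma^jy}$ and $S_n\phi=\sum_{j<n}\phi\circ\sigma^j$. For a sequence $\boldsymbol\phi=(\phi_i)$ of continuous functions on $\Sigma$ and a real sequence $\boldsymbol\alpha=(\alpha_i)$, define
\begin{align*}
B(\boldsymbol\phi,\boldsymbol\alpha)&=\Big\{x\in J\colon\lim_{n\to\infty}\frac1nS_n\phi_i(\bu(x))=\alpha_i\ \ \forall i\Big\},\\
\M(\boldsymbol\phi,\boldsymbol\alpha)&=\Big\{\mu\in\M\colon\int\phi_i\,d\mu=\alpha_i\ \ \forall i\Big\}.
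\end{align*}
The level set is empty if $\M(\boldsymbol\phi,\boldsymbol\alpha)$ is empty. When the observables are dense, the non-empty level sets are sets of {\it generic points}
$$G(\mu)=\{x\in J\colon\Em_n(\bu(x))\to\mu\}.$$
We put $\dim_H\emptyset=0$.

\begin{maintheorem}[Conditional variational formulas for almost geometric sequences]
Let $(u_n)$ be almost geometric.

\noindent{\rm(a)} For every ergodic $\mu\in\M$,
$$\dim_HG(\mu)=\max\{\dim(\mu),0\}.$$

\noindent{\rm(b)} If $\M(\boldsymbol\phi,\boldsymbol\alpha)\ne\emptyset$, then
$$\sup_{\mu\in\M(\boldsymbol\phi,\boldsymbol\alpha)}\dim(\mu)\le\dim_HB(\boldsymbol\phi,\boldsymbol\alpha)\le\sup_{\mu\in\M(\boldsymbol\phi,\boldsymbol\alpha)}\dim^+(\mu).$$

\noindent{\rm(c)} If $\theta$ is constant, $\mu\in\M$ and $\dim(\mu)\ge0$, then $G(\mu)$ meets every open subinterval of $J$ in an uncountable set.
\end{maintheorem}

For algebraic $\theta$, part (a) reads
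$$\dim_HG(\mu)=\max\Big\{\frac{h(\mu)-\log(M(\theta)/\theta)}{\log\theta},0\Big\}.$$
For integer $\theta$ this is the classical formula $h(\mu)/\log\theta$. For $\theta=3/2$, an ergodic measure is realized on a set of positive dimension exactly when its entropy exceeds $\log2$.

The two sides of (b) differ only through ergodic components with $\dim(\nu)<0$. Hence (b) determines the dimension if $M(\theta)=\theta$, or if $\M(\boldsymbol\phi,\boldsymbol\alpha)$ contains the ergodic components of its members. It also does so in the range of Theorem \ref{BE} below. In general the lower bound can be strict (Remark \ref{gap}). We do not know whether this happens for $(x\theta^n)$ or $(x^n)$.

\subsection{Dimension of Besicovitch--Eggleston sets}
Let $A_1,\dots,A_k$ be a partition of $\T$ into half-open arcs and let $\boldsymbol\alpha$ be a probability vector. Let $BE(\boldsymbol\alpha)$ be the set of $x$ for which $u_n(x)\bmod1$ visits each $A_i$ with frequency $\alpha_i$. For $\theta>1$ we consider three settings:
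\begin{itemize}
\item[(i)] $u_n(x)=x^n$, and $x$ ranges over $(1,\theta]$;
\item[(ii)] $u_n(x)=x\theta^n$ on an interval, and $\theta$ is transcendental;
\item[(iii)] $u_n(x)=x\theta^n$ on an interval, $\theta=p/q$ in lowest terms with $q\ge2$, and the lengths of the arcs are multiples of $1/p$.
\end{itemize}

\begin{theorem}[Eggleston's formula for powers]\label{BE}
In each of the three settings, if $\alpha_i\le\theta|A_i|$ for all $i$, then
$$\dim_HBE(\boldsymbol\alpha)=1-\frac1{\log\theta}\sum_{i=1}^k\alpha_i\log\frac{\alpha_i}{|A_i|}.$$
In {\rm(ii)} and {\rm(iii)} this set is uncountable. In {\rm(i)} and {\rm(ii)}, for every probability density $f\le\theta$ on $\T$, the set of $x$ for which $(u_n(x))$ has limiting distribution $f(t)dt$ has dimension $1-\int f\log f\,dt/\log\theta$.
\end{theorem}

For $k\le\theta$ arcs of equal length, every frequency vector is covered. Taking $\boldsymbol\alpha=(1,0)$, and using monotonicity for short arcs, we get a sharp threshold in the density version of Mahler's problem.

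\begin{prop}[Confinement with density one]
In each of the three settings, let $A$ be an arc. The set of $x$ such that $u_n(x)\in A$ modulo one for a set of $n$ of density one has dimension
$$\max\Big\{1+\frac{\log|A|}{\log\theta},0\Big\}.$$
For $\theta=3/2$ and any arc of length $2/3$, this set is uncountable and has dimension zero.
\end{prop}

\subsection{Method of proof and outline of the paper}
Near a fixed $x$ and at late times, the curve $\bu$ looks like a segment of the line $t\mapsto(t\theta^j)_j$ in $\Sigma$. We study invariant measures along the translates of this line. The key result, Proposition \ref{rigid}, says that an ergodic measure which is non-trivial along these lines has maximal entropy in the transverse directions.

The principle that overlaps force saturation is due to Hochman \cite{Hoc}. It was developed for slices by Shmerkin \cite{Shm} and Wu \cite{Wu}, and for ergodic measures by Jordan and Rapaport \cite{JR}. Varj\'u \cite{Var} removed the separation hypothesis for Bernoulli convolutions, and the exact overlaps conjecture has recently been proved by OpenAI \cite{OAI} and by Kittle and Kogler \cite{KK2}. Proposition \ref{rigid} is akin to these results, but its proof uses none of them. It does take two ideas from \cite{BV,KK1}: smoothing entropy with Gaussians, and adding small contributions over many scales.

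The upper bound follows from Proposition \ref{rigid} by a covering argument. For the lower bound we need a substitute for gluing. We show that {\it every} segment contains as many points with the required statistics as a random segment would. To do so we steer the orbit, making a free choice whenever no good continuation is available. If this happened with positive frequency, the free choices would produce an invariant measure contradicting Proposition \ref{rigid}. The need for control in every position is familiar from the recurrent compact sets of Moreira and Yoccoz \cite{MY}, but here no perturbation is allowed.

Section 2 contains preliminaries. Proposition \ref{rigid} is proved in Section 3, the Main Theorem in Section 4, and Theorem \ref{BE} in Section 5.

\section{Preliminaries on the linear model}
In Section \ref{model} we define the entropy deficiency in a way that does not distinguish (T) from (A). In Section \ref{blocks} we prove an independence property of Haar measure. In Section \ref{fisher} we introduce a quantity which measures the size of a measure along the lines.

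\subsection{Entropy deficiency}\label{model}
Fix a constant $\theta>1$ and $c\in\R^d$. On $K=(\T^d)^\Z$ put
$$w(t)=(t\theta^jc)_{j\in\Z},\quad\text{so that}\quad\sigma w(t)=w(\theta t).$$
Let $\Sigma$ be the closure of $w(\R)$ and $m$ its Haar measure. The {\it scalar case} is $d=c=1$. In that case the character given by an integer Laurent polynomial $P$ is trivial on $\Sigma$ if and only if $P(\theta)=0$. So $\Sigma$ is the group of the introduction. General $d$ will arise when we group coordinates into blocks.

We write $y_{[n]}=(y_0,\dots,y_{n-1})$ and $y_{<n}=(y_j)_{j<n}$. We use $H$ for differential entropy, $H_n(Z)$ for $H(Z_{[n]})$, $\MI$ for mutual information and $\|\cdot\|$ for the $L^2$ norm. The almost convexity of entropy gives
\begin{equation}\label{dom}
P'\le CP\ \Longrightarrow\ D(P'\|Q)\le C\,(D(P\|Q)+\log2)
\end{equation}
for probability measures $P,P',Q$.

A {\it kernel} is a strictly positive trigonometric polynomial $\kappa$ on $\T^d$ with integral one. Throughout, the following random variables are independent:
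\begin{itemize}
\item $Y$, with a $\sigma$-invariant law $\mu$ on $K$;
\item $N=(N_j)$, an i.i.d.\ sequence with density $\kappa$;
\item $W$, with law $m$, and $V$, a standard real Gaussian.
\end{itemize}
Put $Z=Y+N$. Whether or not $Y$ is stationary, the density of $Z_{[n]}$ is a positive trigonometric polynomial, and $nH(\kappa)\le H_n(Z)\le0$. The logarithm of this density is Lipschitz in each coordinate, with a constant $C_\kappa$. Bounding entropy by cross entropy, we get
\begin{equation}\label{lip}
|H_n(Y+N)-H_n(Y'+N)|\le C_\kappa\sum_{j<n}\E|Y_j-Y_j'|
\end{equation}
whenever $(Y,Y')$ is independent of $N$. The density of $(Z+W)_{[n]}$ is invariant under $\Sigma$. Hence, for any independent $\Sigma$-valued $W'$,
\begin{equation}\label{KL}
H_n(Z+W)-H_n(Z+W')=D\big((Z+W')_{[n]}\,\|\,(Z+W)_{[n]}\big)\geq0.
\end{equation}
Both entropies in the next formula are subadditive in $n$, so we may define
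$$I_\kappa(\mu)=\lim_{n\to\infty}\frac{H_n(Z+W)-H_n(Z)}n,\qquad I(\mu)=\sup_\kappa I_\kappa(\mu).$$
Each $I_\kappa$ is affine and vanishes at $m$. Therefore $I((1-s)\mu+sm)=(1-s)I(\mu)$.

\begin{lemma}
In the scalar case, for $\mu\in\M$, this definition agrees with \eqref{defI}.
\end{lemma}
\begin{proof}
If $\theta$ is transcendental, then $m$ is the product of Lebesgue measures and $I_\kappa(\mu)=\sup_n\frac1nD(Z_{[n]}\|{\rm Leb})$. Relative entropy decreases under convolution and is lower semicontinuous. This gives the claim.

Let $\theta$ be algebraic. We have $I_{\kappa*\kappa'}\le I_{\kappa'}$ by \eqref{KL} and data processing, and $I_{\kappa*\kappa'}\to I_\kappa$ as $\kappa'\to\delta_0$ by \eqref{lip}. Hence $I=\lim_{\kappa\to\delta_0}I_\kappa$. Moreover $I_\kappa(\mu)=h_\kappa(m)-h_\kappa(\mu)$, where
$$h_\kappa(\mu)=\lim\tfrac1n\big(H_n(Z)-H_n(N)\big)=\lim\tfrac1n\MI(Y_{[n]};Z_{[n]}).$$
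Round the coordinates of $Y$ using a fine partition into arcs with null endpoints, and call the result $\bar Y$. The entropy rate $\bar h$ of $\bar Y$ is at most $h(\mu)$ and tends to $h(\mu)$ as the mesh tends to zero. Applying \eqref{lip} to $Y$ and $\bar Y$ gives $h_\kappa(\mu)\le h(\mu)$. In the other direction, $h_\kappa(\mu)$ is at least $\bar h$ minus the Shannon entropy of $\bar Y_0$ given $Z_0$. The latter tends to zero as $\kappa\to\delta_0$. Thus $h_\kappa\to h$. Finally $h(m)=\log M(\theta)$ by Yuzvinskii's formula \cite{LW}.
\end{proof}

\subsection{Independent blocks}\label{blocks}
The next lemma is a form of Lenstra's gap principle \cite{Len}.

\begin{lemma}\label{indep}
Consider the scalar case and fix $\kappa$. For all large $L$, with $p=L+\lceil\sqrt L\rceil$, the blocks $(W+N)_{[jp,jp+L)}$, $j\in\Z$, are independent.
\end{lemma}
\begin{proof}
The Fourier coefficient of $W+N$ at a polynomial $P$ is the product of the values of $\hat\kappa$ at the coefficients of $P$ if $P(\theta)=0$, and is zero otherwise. So let $P=\sum_jz^{jp}P_j$, where $\deg P_j<L$ and the coefficients are bounded by $\deg\kappa$. It suffices to show that $P(\theta)=0$ forces $P_j(\theta)=0$ for all $j$. This is clear if $\theta$ is transcendental.

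Otherwise, suppose it fails. After discarding vanishing blocks and shifting, we have
$$0\ne\gamma=P_0(\theta)=-\sum_{j\ge1}\theta^{jp}P_j(\theta).$$
Let $v$ be a place of $\mathbb Q(\theta)$, normalized so that the product formula holds. The first expression gives $|\gamma|_v\le C_v|\theta|_v^L$ if $|\theta|_v\ge1$. The second gives $|\gamma|_v\le C_v|\theta|_v^p$ if $|\theta|_v<1$. Here $C_v=1$ at finite places and $C_v=O(L^2)$ at infinite ones. The product formula yields $1\le L^{O(1)}M(\theta)^{L-p}$. This is false for large $L$, since $M(\theta)\ge\theta>1$.
\end{proof}

\subsection{Information along the lines}\label{fisher}
For a $K$-valued random variable $Y$ independent of $V$, and $R>0$, put
\begin{align*}
F(Y,R)&=\big\|\E[V\mid Y+w(RV)]\big\|^2\\
&=\sup_{\psi\in C(K)}\E\big[2V\psi(Y+w(RV))-\psi(Y+w(RV))^2\big].
\end{align*}
This number lies in $[0,1]$, and equals $1$ if and only if $V$ is a function of $Y+w(RV)$. It is a convex and lower semicontinuous function of the law of $Y$. It does not increase when an independent variable is added to $Y$. If the law $\mu$ of $Y$ is invariant, then $F(Y,\theta R)=F(Y,R)$, and we put
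$$\beta(\mu)=\beta(Y)=\int_1^\theta F(Y,R)\frac{dR}R\in[0,\log\theta].$$
The function $\beta$ is also convex and lower semicontinuous. Since $\sigma^{-j}w(t)\to0$ as $j\to\infty$, the ergodic component of $Y$ can be read from the backward Birkhoff averages of $Y+w(RV)$. Therefore
\begin{equation}\label{dec}
\beta(\mu)=\int\beta(\nu)\,d\tau_\mu(\nu).
\end{equation}

Define $F_n$ like $F$, but conditioning only on the coordinates $0,\dots,n-1$. Let $f_R$ be the density of $(Z+w(RV))_{[n]}$, and let $\partial$ denote the derivative along $w$. Gaussian integration by parts and the heat equation give de Bruijn's identity \cite{Sta}:
$$F_n(Z,R)=R^2\int\frac{(\partial f_R)^2}{f_R}=R\frac d{dR}H_n(Z+w(RV)).$$
As $R\to\infty$, the finitely many Fourier coefficients of $f_R$ converge to those of $(Z+W)_{[n]}$. Hence, for $R_0\ge0$,
\begin{equation}\label{bruijn}
\int_{R_0}^\infty F_n(Z,R)\frac{dR}R=H_n(Z+W)-H_n(Z+w(R_0V))\le n|H(\kappa)|.
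\end{equation}

\begin{lemma}\label{small}
We have $\frac1n\int_0^1F_n(Z,R)\frac{dR}R\to\beta(Z)$. In particular $\beta(Z)\le I_\kappa(\mu)$.
\end{lemma}
\begin{proof}
By stationarity, $F_n(Z,\theta^{-k}R)$ is the analogue of $F(Z,R)$ for the coordinates in $[-k,n-k)$. It converges to $F(Z,R)$ as $k$ and $n-k$ tend to infinity. Summing over $0\le k<n$ and integrating over $R\in[\theta^{-1},1]$ accounts for the range $[\theta^{-n},1]$. The remaining range contributes $O(1)$, because $|\partial\log f_R|=O(\theta^n)$. The last assertion follows from \eqref{bruijn} with $R_0=0$.
\end{proof}

\section{Entropy transverse to the lines}
This section contains the main estimate. By \eqref{KL} and \eqref{bruijn}, it says that $Z+w(V)$ is within relative entropy $o(n)$ of $Z+W$.

\begin{prop}\label{rigid}
If $\mu$ is ergodic and $\beta(Z)<\log\theta$, then
$$\int_1^\infty F_n(Z,R)\frac{dR}R=o(n).$$
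\end{prop}

\begin{proof}
Let $U$ be uniform on $[0,1)$ and independent of everything else. Let $b=\lfloor2U\rfloor$ be its first binary digit. For $r>0$ put
$$Z^r=Z+w(rU),\qquad\xi_r=b-\E[b\mid Z^r_{<0}],\qquad\eta_r=\E[\xi_rU\mid Z].$$
We will show that $\xi_r$ is almost uncorrelated with functions of $Z_{[n]}$, and also with functions of $Z^r_{[n]}$. It is positively correlated with $U$. These facts force the law of $Z_{[n]}$ to be almost invariant along $w$.

\medskip
\noindent{\it Step 1: Two summable errors.} Put
$$e_1(r)=\big\|\E[\xi_r\mid Z^r_{<n}]\big\|,\qquad e_2(r)=\big\|\E[\xi_r\mid Z^r_{<0},Z_{[n]}]\big\|.$$
We claim that
\begin{equation}\label{err}
\int_1^\infty(e_1(r)^2+e_2(r)^2)\frac{dr}r=o(n).
\end{equation}
Let $e_0(r)=\|\E[\xi_r\mid Z^r]\|$. The pair $(\sigma^\ell Z^r,U)$ has the same law as $(Z^{\theta^\ell r},U)$. Hence
$$e_0(\theta^\ell r)=\big\|\E[b\mid Z^r]-\E[b\mid Z^r_{<\ell}]\big\|,$$
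which tends to zero as $\ell\to\infty$ by martingale convergence. By dominated convergence,
\begin{equation}\label{mart}
\lim_{s\to\infty}\int_s^{\theta s}e_0(r)\frac{dr}r=0.
\end{equation}
Orthogonality gives $e_1(r)^2=e_0(r)^2-e_0(\theta^nr)^2$. So the integral of $e_1^2$ is at most $\int_1^{\theta^n}e_0(r)^2dr/r=o(n)$.

Next let $i(r)=\MI(Z_{[n]};Z^r_{<0})$. The entropy rate of $Z$ is finite, so
$$0\le i(r)\le\MI(Z_{[n]};Z_{<0})=H_n(Z)-n\lim_k\frac{H_k(Z)}k=o(n).$$
Conditionally on $b$, the variable $Z^r$ is a translate of a copy of $Z^{r/2}$. Pinsker's inequality and the chain rule therefore give
$$2e_2(r)^2\le\MI(b;Z_{[n]}\mid Z^r_{<0})=i(r/2)-i(r).$$
The integral of the right side against $dr/r$ telescopes and is at most $\int_{1/2}^1i(r)\,dr/r=o(n)$. This proves \eqref{err}.

\medskip
\noindent{\it Step 2: The averaged weight.} Put $\eta_r^*=\E[(b-\E[b\mid Z^r])U\mid Z]$. Then $\|\eta_r-\eta_r^*\|\le e_0(r)$ and $\eta^*_{\theta r}(Z)=\eta_r^*(\sigma^{-1}Z)$. The mean of $\eta_r^*$ is $\E\,{\rm Cov}(b,U\mid Z^r)$. It is non-negative, and it vanishes only if $b$ is a function of $Z^r$. We claim that
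$$a=\frac1{\log\theta}\int_1^\theta\E\eta_r^*\,\frac{dr}r>0.$$

Otherwise $b$ is a function of $Z^r$ for almost every $r>0$. Choose $r$ such that this holds at all the scales $2^kr$, $k\in\Z$. By induction, every binary digit of $U$ is a function of $Z^{2^kr}$, for each $k$. After a translation, we find functions $g_k$ such that almost surely $g_k(Z+w(v))=v$ for almost every $|v|<2^kr$. Then $RV$ is a limit in probability of functions of $Z+w(RV)$. So $F(Z,R)=1$ for all $R$, contrary to the hypothesis.

The process $Z$ is ergodic. Let $0<\epsilon<1$. By the mean ergodic theorem and \eqref{mart}, there are $A\ge\log(1/\epsilon)$ and $R_0\ge e^{2A}$, both independent of $n$, such that
\begin{equation}\label{avg}
\Big\|\frac1A\int_A^{2A}\eta_{Re^{-s}}\,ds-a\Big\|\le\epsilon\quad\text{for all }R\ge R_0.
\end{equation}

\medskip
\noindent{\it Step 3: The estimate at one scale.} Fix $n$ and $R\ge R_0$. Put $R'=R/\sqrt2$, $F=F_n(Z,R)$ and $F^0=F_n(N,R')$. Let $\psi$ be the function of the coordinates $0,\dots,n-1$ such that $\psi(Z+w(RV))$ is the conditional expectation of $V$ given these coordinates. Then
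$$\|\psi(Z+w(RV))\|^2=\E[V\psi(Z+w(RV))]=F.$$

Put $\Psi(z)=\E\psi(z+w(RV))$. For $0\le v\le R$, the Cauchy--Schwarz inequality gives $\Psi(z+w(v))^2\le e\,\E\psi(z+w(RV))^2$. So for $r\le R$, both $\Psi(Z)$ and $\Psi(Z^r)$ have norm at most $2\sqrt F$. Put $g_y(v)=\E\Psi(y+N+w(v))$. Since $(Y,U,\xi_r)$ is independent of $N_{[n]}$,
\begin{equation}\label{corr}
\begin{split}
\big|\E[\xi_r(g_Y(rU)-g_Y(0))]\big|&=\big|\E[\xi_r(\Psi(Z^r)-\Psi(Z))]\big|\\
&\le2(e_1(r)+e_2(r))\sqrt F.
\end{split}
\end{equation}

We now linearize $g_y$. Write $RV=R'V_1+R'V_2$ with independent standard Gaussians $V_1,V_2$. Integrating by parts in $V_1$ and translating $V_2$, we get
$$g_y'(v)=\frac1{R'}\E\big[\psi(y+N+w(RV))\,\zeta\,\ell_v\big],$$
where
$$\zeta=\E[V_1\mid(N+w(R'V_1))_{[n]}],\qquad\ell_v=\exp\Big(\frac{vV_2}{R'}-\frac{v^2}{2R'^2}\Big).$$
The variables $\zeta$ and $\ell_v$ are independent. We have $\|\zeta\|^2=F^0$, and $\|\ell_v-1\|^2=e^{2v^2/R^2}-1\le7v^2/R^2$ for $0\le v\le R$. With $\Gamma(y)=\E\psi(y+N+w(RV))^2$, it follows that
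\begin{gather*}
|Rg_y'(0)|\le\sqrt{2F^0\Gamma(y)},\\
|g_y(v)-g_y(0)-vg_y'(0)|\le2(v/R)^2\sqrt{F^0\Gamma(y)}.
\end{gather*}
Note that $\E\Gamma(Y)=F$ and $\E[Rg_Y'(0)]=F$. Inserting the second bound into \eqref{corr}, we obtain
$$\big|\E[\eta_r\,Rg_Y'(0)]\big|\le\frac{2R}r(e_1(r)+e_2(r))\sqrt F+\frac{2r}R\sqrt{F^0F}.$$
Average over $r=Re^{-s}$ with $s\in[A,2A]$. By \eqref{avg} and the first bound, replacing the average of $\eta_r$ by $a$ costs at most $\epsilon\sqrt{2F^0F}$. Hence
$$a\sqrt F\le4\epsilon\sqrt{F^0}+\frac{2e^{2A}}A\int_A^{2A}(e_1+e_2)(Re^{-s})\,ds.$$

\medskip
\noindent{\it Step 4: Summation over the scales.} Square the last inequality and integrate over $R\ge R_0$. By \eqref{err}, and by \eqref{bruijn} applied with $Y=0$,
$$a^2\int_{R_0}^\infty F_n(Z,R)\frac{dR}R\le32\epsilon^2|H(\kappa)|\,n+o(n).$$
The range $[1,R_0]$ contributes at most $\log R_0$. Since $\epsilon$ is arbitrary, the proposition follows.
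\end{proof}

\begin{theorem}[Entropy formula along the lines]\label{formula}
For every ergodic $\mu$ we have $\beta(\mu)=\min\{I(\mu),\log\theta\}$.
\end{theorem}
\begin{proof}
By \eqref{bruijn}, Lemma \ref{small} and Proposition \ref{rigid}, we have $\beta(Z)=\min\{I_\kappa(\mu),\log\theta\}$. Take the supremum over $\kappa$. On the left it equals $\beta(\mu)$, because $\beta(Z)\le\beta(\mu)$ and $\beta$ is lower semicontinuous.
\end{proof}

\section{On the proof of the Main Theorem}
In Section \ref{loc} we compare an almost geometric sequence with the scalar model. We prove the upper bound in Section \ref{upper} and the lower bound in Section \ref{lower}, and combine them in Section \ref{end}.

\subsection{Comparison with the linear model}\label{loc}
Call $x_0\in J$ {\it regular} if (A) holds or $\theta(x_0)$ is transcendental. All but countably many points are regular. For a regular $x_0$ we use the scalar model with ratio $\theta_0=\theta(x_0)$. Its group $\Sigma$ and its deficiency $I$ do not depend on $x_0$.

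Give $\T^\Z$ the metric $\varrho(y,y')=\sum_j(2e^\chi)^{-|j|}|y_j-y_j'|$. Let $\dist$ be the associated Kantorovich metric on probability measures; it is bounded and convex. We have
\begin{equation}\label{bd}
\sum_{j<n}\varrho\big(\sigma^j(y+w(t)),\sigma^j(y+w(t'))\big)\le C\theta_0^n|t-t'|.
\end{equation}
The definition of an almost geometric sequence gives
\begin{equation}\label{len}
\tfrac1k\log u_k'\to\log\theta\quad\text{uniformly on }J.
\end{equation}

\begin{lemma}\label{compare}
Let $x_0$ be regular and $n\ge1$. There are an interval $O$, which is a neighborhood of $x_0$ in $J$, and an integer $k_0$ with the following property. Let $k\ge k_0$, and let $\varDelta\subset O$ be an interval with left endpoint $x_1$ and $|u_k(\varDelta)|\le1$. For $x\in\varDelta$ put $y=\sigma^k\bu(x_1)$ and $t=u_k(x)-u_k(x_1)$. Then
$$\frac12\le\frac{u_{k+n}'(x)}{\theta_0^nu_k'(x)}\le2\quad\text{and}\quad\sum_{j<n}\varrho\big(\sigma^{k+j}\bu(x),\sigma^j(y+w(t))\big)\le1.$$
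\end{lemma}
\begin{proof}
For each fixed $i\in\Z$, the derivative of $u_{k+i}$ with respect to $t$ is $u_{k+i}'/u_k'$. It is uniformly close to $\theta_0^i$ when $k$ is large and $O$ is small.
\end{proof}

\subsection{Upper bound on dimension}\label{upper}
\begin{prop}\label{up}
Let $\mathcal C\subset\M$ be non-empty, compact and convex. Let $E$ be the set of $x\in J$ such that all accumulation points of $(\Em_n(\bu(x)))$ lie in $\mathcal C$. Then $\dim_HE\le\sup_{\mathcal C}\dim^+$.
\end{prop}
\begin{proof}
Fix a regular $x_0$ and $s<\min_{\mathcal C}\beta$. The epigraph of $\beta$ is closed and convex, and is disjoint from $\mathcal C\times\{s\}$. By the Hahn--Banach theorem there are a Lipschitz function $\psi$ and $\epsilon>0$ with
$$\int\psi\,d\nu\le\beta(\nu)-2\epsilon\ \ \forall\nu\in\M,\qquad\int\psi\,d\mu>s\ \ \forall\mu\in\mathcal C.$$
We claim that for all large $n$,
\begin{equation}\label{press}
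\sup_{y\in\Sigma}\int_0^1e^{S_n\psi(y+w(t))}dt\le e^{-\epsilon n}.
\end{equation}

Suppose that this fails for infinitely many $n$, at points $y_n$. Let $t\in[0,1]$ be random, with density proportional to the integrand, and put $\rho_n=\E\,\Em_n(y_n+w(t))$. Then $-H(t)\le n\int\psi\,d\rho_n+\epsilon n$. De Bruijn's identity on the real line gives
$$\int_0^1\big\|\E[V\mid t+RV]\big\|^2\frac{dR}R\le H(t+V)-H(t)\le C-H(t).$$
The variable $\sigma^k(y_n+w(t))+w(RV)$ is a function of $t+\theta_0^{-k}RV$. Summing over $k<n$ and using the convexity of $F$, we see that the left side is at least $n\int_{1/\theta_0}^1F(\rho_n,R)\,dR/R$. So an accumulation point $\rho\in\M$ of $(\rho_n)$ satisfies $\beta(\rho)\le\int\psi\,d\rho+\epsilon$. This contradiction proves \eqref{press}.

Fix a large $n$, and take $O$ and $k_0$ from Lemma \ref{compare}. Let $k\ge k_0$ and let $\varDelta\subset O$ satisfy $|u_k(\varDelta)|\le1$. Cut $\varDelta$ into intervals $\varDelta'$ with $|u_{k+n}(\varDelta')|=1$ and at most one shorter interval. Lemma \ref{compare}, \eqref{bd} and \eqref{press} give
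$$\sum_{\varDelta'}\sup_{x\in\varDelta'}e^{S_n\psi(\sigma^k\bu(x))}\le C\theta_0^ne^{-\epsilon n}\le\theta_0^n,$$
where $C$ does not depend on $n$. We iterate this. For each $k\in k_0+n\mathbb N$ we obtain a partition of $O$ into intervals with $|u_k(\varDelta)|\le1$ and $\sum_\varDelta\sup_\varDelta e^{S_k\psi\circ\bu}=O(\theta_0^k)$. Only $O(\theta_0^ke^{-sk})$ of them meet $\{S_k\psi\circ\bu\ge sk\}$. Every point of $E$ lies in this set for all large $k$. By \eqref{len},
$$\dim_H(E\cap O)\le\frac{\log\theta_0-s}{\log\inf_O\theta}.$$

By \eqref{dec} and Theorem \ref{formula},
$$1-\frac{\beta(\mu)}{\log\theta_0}=\int\max\Big\{1-\frac{I(\nu)}{\log\theta_0},0\Big\}d\tau_\mu(\nu)\le\dim^+(\mu).$$
Hence, given $\epsilon'>0$, each regular point has a neighborhood in which $E$ has dimension at most $\sup_{\mathcal C}\dim^++\epsilon'$. Countably many of these neighborhoods cover the regular points, and the other points form a countable set.
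\end{proof}

\subsection{Lower bound on dimension}\label{lower}
Until the end of the proof of Proposition \ref{every} we work in the scalar model, and write $\theta$ for its ratio. The next statement replaces the gluing of orbits. What matters is that it holds for every $y$.

\begin{prop}\label{every}
Let $\mu\in\M$ satisfy $I(\mu)\le\log\theta$, and let $\epsilon>0$. For all large $n$ and every $y\in\Sigma$,
$${\rm Leb}\{t\in[0,1]\colon\dist(\Em_n(y+w(t)),\mu)<\epsilon\}\ge\max\{e^{-n(I(\mu)+\epsilon)},n\theta^{-n}\}.$$
\end{prop}

Replacing $\mu$ by $(1-s)\mu+sm$ with $s$ small and decreasing $\epsilon$, we may assume that $I(\mu)+\epsilon<\log\theta$. Then only the first bound needs proof. For $\Lambda>0$ put
$$\Phi_n(y)=-\log\int_0^1\exp\big(-\Lambda n\,\dist(\Em_n(y+w(t)),\mu)\big)dt.$$
The Lebesgue measure in the proposition is at least $e^{-\Phi_n(y)}-e^{-\Lambda\epsilon n}$. So it suffices to show that, for every $\Lambda$,
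\begin{equation}\label{goal}
\limsup_{n\to\infty}\frac1n\sup_{y\in\Sigma}\Phi_n(y)\le I(\mu).
\end{equation}
By Jensen's inequality, any random $t\in[0,1]$ satisfies
\begin{equation}\label{gibbs}
\Phi_n(y)\le-H(t)+\Lambda n\,\E\,\dist(\Em_n(y+w(t)),\mu).
\end{equation}
We first treat suitable random points $y$.

\begin{lemma}\label{typical}
Let $Y$ have a law $\rho\in\M$, almost all of whose ergodic components $\nu$ satisfy $\beta(\nu)<\log\theta$. Let $y$ be a random point of $\Sigma$, and let $U$ be independent of $y$ and uniform on $[1/3,2/3]$. Assume that the law of $y+w(U)$ is at most a constant times the law of $Y+w(V)$. Then $\liminf_n\frac1n\E\Phi_n(y)\le I(\mu)$.
\end{lemma}
\begin{proof}
Fix a kernel $\kappa$ and a large $L$. Let $p$ be as in Lemma \ref{indep}, and let $Q$ be the law of $(W+N)_{[L]}$. For $n=kp$ put $\mathcal J=\bigcup_{j<k}[jp,jp+L)$ and
$$X=(y+w(U)+N)_{\mathcal J}.$$
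Apply Proposition \ref{rigid} to the ergodic components of $\rho$. By \eqref{KL}, \eqref{bruijn}, the convexity of $D$ and dominated convergence,
$$D\big((Y+w(V)+N)_{[n]}\,\|\,(W+N)_{[n]}\big)=o(n).$$
By \eqref{dom} and Lemma \ref{indep}, it follows that $D(X\|Q^{\otimes k})=o(k)$.

Let $Y'$ have independent blocks with law $\mu_{[L]}$ on the intervals $[jp,jp+L)$, and zeros elsewhere. Let $N'$ be a copy of $N$, and let $U'$ be uniform on $[-1/3,1/3]$, all independent. Put
$$X'=(Y'+w(U')+N')_{\mathcal J}.$$
The blocks of $Y'+N'$ form an i.i.d.\ process in the model with $d=L$, ratio $\theta^p$, vector $c=(1,\theta,\dots,\theta^{L-1})$ and kernel $\kappa^{\otimes L}$. The measure $Q$ is invariant under translation by $\Sigma$. So by Lemma \ref{indep}, the blocks of $Y'+N'+W$ are independent with law $Q$. The deficiency of the block process at this kernel is therefore
$$D_L=H(Q)-H_L(Y'+N'),$$
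and $D_L/L\to I_\kappa(\mu)<\log\theta$ as $L\to\infty$. For large $L$, Lemma \ref{small} shows that Proposition \ref{rigid} applies to the block process. With \eqref{dom}, this gives $D(X'\|Q^{\otimes k})=o(k)$. Moreover
$$\MI(U';X')=H(X')-H((Y'+N')_{\mathcal J})\le kD_L.$$

Marton's inequality \cite{Mar} states that a law $P$ on a $k$-fold product can be coupled with a product law $Q^{\otimes k}$ so that the expected number of differing coordinates is at most $\sqrt{kD(P\|Q^{\otimes k})/2}$. Hence we can couple $X$ and $X'$ so that on average they differ in $o(k)$ blocks. Given $(X,X')$, draw $(y,U,N)$ from its conditional law given $X$. Independently, draw $(Y',U',N')$ from its conditional law given $X'$. Put $t=U-U'\in[0,1]$. Then
$$-H(t\mid y)\le\log\tfrac32+\MI(U';y,U)\le\log\tfrac32+\MI(U';X')\le\log\tfrac32+kD_L.$$
On each block where $X$ and $X'$ agree, $y+w(t)-Y'=N'-N$. Therefore
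$$\E\,\dist(\Em_n(y+w(t)),\Em_n(Y'))\le C\Big(\E|N_0|+\frac{p-L}p\Big)+o(1).$$
As $k\to\infty$, the measure $\Em_n(Y')$ converges almost surely to a limit which tends to $\mu$ as $L\to\infty$. Apply \eqref{gibbs} conditionally on $y$. Then let $k\to\infty$, $L\to\infty$ and $\kappa\to\delta_0$, in this order.
\end{proof}

\begin{proof}[Proof of Proposition \ref{every}]
Suppose that the upper limit in \eqref{goal} exceeds $I(\mu)+3\epsilon$ for some $\epsilon>0$.

\medskip
\noindent{\it Step 1: Steering.} A {\it step of length $\ell$} from a state $y\in\Sigma$ picks an integer $0\le i<\lfloor\theta^\ell\rfloor$ with some probability $p_i$. It restricts $t$ to the interval $T_i=[i\theta^{-\ell},(i+1)\theta^{-\ell}]$ and moves to the state $\sigma^\ell y+w(i)$. Note that $\sigma^\ell$ maps $y+w(T_i)$ onto the unit segment starting at the new state. The {\it cost} of the step is
$$\max_i\max_{t\in T_i}\Big(\log(\theta^\ell p_i)+\Lambda\ell\,\dist(\Em_\ell(y+w(t)),\mu)\Big).$$

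In a {\it guided step} we take $p_i$ proportional to the integrand defining $\Phi_\ell(y)$, evaluated at $t=i\theta^{-\ell}$. By \eqref{bd}, its cost is at most $\Phi_\ell(y)+C_1$, where $C_1$ is independent of $\ell$ and $y$. Fix $\ell_0$ with $\epsilon\ell_0\ge C_1$ and $\theta^{\ell_0}\ge3$. A {\it free step} has length $\ell_0$ and uniform probabilities. Its cost is at most a constant $C_2$.

For $\ell_1\ge\ell_0$ consider the closed set
$$\mathcal B_{\ell_1}=\{y\in\Sigma\colon\Phi_\ell(y)\ge\ell(I(\mu)+\epsilon)\ \text{ for all }\ell_0\le\ell\le\ell_1\}.$$
From a state in $\mathcal B_{\ell_1}$ take a free step. From any other state take a guided step, of the least length in $[\ell_0,\ell_1]$ for which the inequality fails. Start at $y$, and take steps as long as the elapsed time is at most $n-\ell_1$. Then choose $t$ uniformly in the remaining interval.

The density of $t$ is the product of the factors $\theta^\ell p_i$ over the steps taken. So \eqref{gibbs} and the convexity of $\dist$ give
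$$\Phi_n(y)\le n(I(\mu)+2\epsilon)+C_2\,\E[\text{number of free steps}]+C\Lambda\ell_1.$$
Hence there is $\gamma>0$ with the following property. For every $\ell_1$ there are $n\ge\ell_1$ and a starting point $y^0$ for which the expected number of free steps is at least $\gamma n$.

\medskip
\noindent{\it Step 2: Passage to the limit.} For these data put $\rho_{\ell_1}=\E\,\Em_n(y^0+w(t))$. Suppose a free step starts at time $k$ from a state $y$ and picks $i$. Then $\sigma^k(y^0+w(t))=y+w(t')$ with $t'\in T_i$. Let $\pi_{\ell_1}$ be $1/n$ times the expected sum of the point masses at the triples $(y,i,t')$, over all free steps.

Let $\ell_1\to\infty$ along a subsequence. We obtain $\rho\in\M$ and a measure $\pi$ of mass at least $\gamma$ such that:
\begin{itemize}
\item $\pi$-almost surely $y\in\bigcap_{\ell_1}\mathcal B_{\ell_1}$ and $t'\in T_i$;
\item under $\pi$, the index $i$ is independent of $y$ and uniform on at least three values;
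\item the image of $\pi$ under $(y,i,t')\mapsto y+w(t')$ is at most $\rho$.
\end{itemize}
Let $\Sigma_1$ be the set of points whose backward empirical measures converge to an ergodic $\nu$ with $\beta(\nu)<\log\theta$. This Borel set is invariant under $\sigma$ and under translation by $w(\R)$.

Suppose first that $\pi\{y\in\Sigma_1\}=0$. Let $\rho_0$ be $\rho$ conditioned on $\Sigma\setminus\Sigma_1$. Then $\beta(\rho_0)=\log\theta$ by \eqref{dec}. So there is a Borel function $g$ with $g(z+w(v))=v$ for $\rho_0$-almost every $z$ and almost every $v\in\R$. Then $\pi$-almost surely $g(y+w(v))=v-t'$ for almost every $v$. Thus $y$ determines $t'$, and leaves at most two values for $i$. This contradicts the second property.

So $\pi\{y\in\Sigma_1\}>0$. Condition $\pi$ on this event, and $\rho$ on $\Sigma_1$. We have $y+w(U)=y+w(t')+w(U-t')$. Given $(y,t')$, the variable $U-t'$ has density at most $3$ and takes values in $[-1,1]$. Hence Lemma \ref{typical} applies to $y$. But the first property says that $\Phi_\ell(y)\ge\ell(I(\mu)+\epsilon)$ for all $\ell\ge\ell_0$. This contradiction proves \eqref{goal}.
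\end{proof}

We return to an almost geometric sequence.

\begin{prop}\label{low}
For every $\mu\in\M$ we have $\dim_HG(\mu)\ge\dim(\mu)$. Moreover, assertion {\rm(c)} of the Main Theorem holds.
\end{prop}
\begin{proof}
A {\it $k$-cell} is a closed interval $\varDelta\subset J$ with $|u_k(\varDelta)|=1$. Call it {\it $i$-good} if, for some $n$ with $i\le n\le k/i$, it contains $M\ge2$ $(k+n)$-cells with disjoint interiors such that
$$\log M\ge n\Big(\log\max_\varDelta\theta-I(\mu)-\frac1i\Big)$$
and $\dist(\Em_n(\sigma^k\bu(x)),\mu)<1/i$ for all $x$ in these cells.

Let $x_0$ be regular with $I(\mu)\le\log\theta(x_0)$, and let $i\ge1$. We claim that all $k$-cells in some neighborhood of $x_0$ are $i$-good once $k$ is large. Apply Proposition \ref{every} with $\epsilon=1/(2i)$ and a large $n$, and then Lemma \ref{compare}. In the coordinate $t$, a $(k+n)$-cell has length at most $2\theta_0^{-n}$. Tile $\varDelta$ by such cells and one shorter interval. At least
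$$\tfrac12\max\{\theta_0^ne^{-n(I(\mu)+\epsilon)},n\}-1$$
of the cells meet the set in Proposition \ref{every}. On these cells the distance to $\mu$ is at most $\epsilon+O(1/n)$, by \eqref{bd} and Lemma \ref{compare}. This proves the claim.

If $\dim(\mu)>0$, choose a regular $x_0$ with $\log\theta(x_0)$ close to $\chi$. In the situation of (c), let $x_0$ be arbitrary. Take a $k$-cell $\varDelta_0$ near $x_0$, with $k$ large. We can arrange that $I(\mu)\le\log\theta$ on $\varDelta_0$, and that $\varDelta_0$ and all cells of later times inside it are $1$-good.

Starting from $\varDelta_0$, replace each cell by the $M$ cells associated with the largest $i$ for which it is $i$-good. Divide its mass equally among them. This defines a non-atomic probability measure $\lambda$ on a limit set.

Let $x$ be a regular point of the limit set; this holds for $\lambda$-almost every $x$. By the claim, the indices $i$ used along the cells containing $x$ tend to infinity. So the lengths of the steps are $o(k)$, and $x\in G(\mu)$ by the convexity of $\dist$. This proves (c). By \eqref{len}, the $k$-cells of the construction containing $x$ satisfy
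$$|\varDelta|=\theta(x)^{-k+o(k)},\qquad\lambda(\varDelta)\le e^{-k(\log\theta(x)-I(\mu))+o(k)}.$$

Let $0<s<1-I(\mu)/\log\min_{\varDelta_0}\theta$ and $\epsilon>0$. There is a set $E\subset G(\mu)$ of positive measure such that every sufficiently small cell meeting $E$ has mass at most $|\varDelta|^s$, and has length at least the $(1+\epsilon)$-th power of the length of its parent. Let $T$ be an interval of small length $r$. The set $T\cap E$ is covered by the maximal cells of length at most $r$ that meet it. They have disjoint interiors and lengths at least $r^{1+\epsilon}$, so there are at most $3r^{-\epsilon}$ of them. Hence $\lambda(T\cap E)\le3r^{s-\epsilon}$. The mass distribution principle gives $\dim_HG(\mu)\ge s-\epsilon$, and $s$ can be taken arbitrarily close to $\dim(\mu)$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{end}
Proposition \ref{up} with $\mathcal C=\M(\boldsymbol\phi,\boldsymbol\alpha)$ gives the upper bound in (b). The lower bound follows from Proposition \ref{low}, since $G(\mu)\subset B(\boldsymbol\phi,\boldsymbol\alpha)$ for every $\mu\in\mathcal C$. For (a), take $\mathcal C=\{\mu\}$ and note that $\dim^+(\mu)=\max\{\dim(\mu),0\}$ when $\mu$ is ergodic. Assertion (c) is part of Proposition \ref{low}.\qed

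\section{Besicovitch--Eggleston sets}
In this last section we prove Theorem \ref{BE}, and give an example in which the two bounds in the Main Theorem differ.

\subsection{Proof of Theorem \ref{BE}}
In setting (i) it suffices to treat the intervals $J=[\theta',\theta]$ with $1<\theta'<\theta$. So in all three settings $\chi=\log\theta$. For $\nu\in\M$ let $\nu_0$ be the law of the coordinate $y_0$. Put $\psi=\log(\alpha_i/|A_i|)$ on $A_i$, and let $\psi^*$ be the upper semicontinuous envelope of $\psi$. By hypothesis $\psi^*\le\chi$. Put $D_{\boldsymbol\alpha}=\sum_i\alpha_i\log(\alpha_i/|A_i|)$.

\begin{lemma}\label{three}
In each setting the following hold.
\begin{itemize}
\item[(a)] $I(\nu)\ge\sum_i\nu_0(A_i)\log(\nu_0(A_i)/|A_i|)$ for all $\nu\in\M$.
\item[(b)] If $\nu$ is ergodic and $I(\nu)\le\chi$, then $\nu_0$ has no atoms.
\item[(c)] There is an ergodic $\mu$ with $\mu_0(A_i)=\alpha_i$ for all $i$ and $I(\mu)=D_{\boldsymbol\alpha}$.
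\end{itemize}
\end{lemma}
\begin{proof}
In (i) and (ii), assertions (a) and (b) follow from $I(\nu)\ge D(\nu_0\|{\rm Leb})$. For (c), take the product measure with marginal density $e^\psi$.

Consider (iii), where $I=\log p-h$. The one-sided shift on the sequences $(y_j)_{j\ge0}$ with $qy_{j+1}=py_j$ is positively expansive. So $h(\nu)$ is the Shannon entropy of $y_0$ given $(y_j)_{j\ge1}$. Given $y_1$, there are $p$ equally spaced possible values of $y_0$, and $p|A_i|$ of them lie in $A_i$. This proves (a).

For (b), suppose that $a$ is an atom of $\nu_0$. Almost every $y$ visits $\{y_0=a\}$ infinitely often in both directions. If $y_0=y_n=a$, then
$$(y_0,\dots,y_n)=(q^nv,q^{n-1}pv,\dots,p^nv)$$
for some $v\in\T$ with $q^nv=p^nv=a$. So $v$ lies in the group generated by $a$, whose order divides $p^n-q^n$ and is prime to $pq$. Thus all coordinates of $y$ lie in this finite group, and $y_0$ determines $y$. Hence $h(\nu)=0$ and $I(\nu)=\log p>\chi$.

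For (c), note that the sum of $e^{\psi(y_0)}$ over the $p$ preimages of any point equals $p$. So every continuous $\phi\ge\psi^*$ has topological pressure at least $\log p$. Let $\phi$ decrease to $\psi^*$. The variational principle and the upper semicontinuity of entropy give a measure with $h(\mu)+\int\psi^*d\mu_0\ge\log p$. We may take it to be ergodic. Then $I(\mu)\le\int\psi^*d\mu_0\le\chi$, so $\mu_0$ has no atoms by (b). Comparing with (a), we get $\sum_i\mu_0(A_i)\log(\mu_0(A_i)/\alpha_i)\le0$. Hence $\mu_0(A_i)=\alpha_i$ and $I(\mu)=D_{\boldsymbol\alpha}$.
\end{proof}

Let $\mu$ be as in Lemma \ref{three}(c). Since $D_{\boldsymbol\alpha}\le\chi$, its marginal has no atoms, and so $G(\mu)\subset BE(\boldsymbol\alpha)$. The Main Theorem gives the lower bound and the uncountability.

For the upper bound, let
$$\mathcal C=\Big\{\rho\in\M\colon\int\psi^*d\rho_0\ge D_{\boldsymbol\alpha}\Big\}.$$
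This set is compact and convex. It contains the accumulation points of $(\Em_n(\bu(x)))$ for every $x\in BE(\boldsymbol\alpha)$; to see this, test against $\max\{\psi^*,-T\}$ and let $T\to\infty$. By Lemma \ref{three}(a), (b) and Jensen's inequality, every ergodic $\nu$ satisfies $\int\psi^*d\nu_0\le\min\{I(\nu),\chi\}$. Integrating over the ergodic components, we get $\dim^+(\rho)\le1-D_{\boldsymbol\alpha}/\chi$ on $\mathcal C$. Proposition \ref{up} gives the upper bound.

For a density $f\le\theta$, use the product measure with marginal $f(t)dt$ for the lower bound. For the upper bound, take $\mathcal C=\{\rho\colon\rho_0=f(t)dt\}$ and use $\int\log f\,d\nu_0\le\min\{I(\nu),\chi\}$.\qed

\begin{remark}\label{gap}
Ergodicity cannot be dropped from Main Theorem(a). Let $\theta$ be transcendental and $s_i=\lfloor\sqrt i\rfloor$. Put
$$a_n=\theta^{i^2-s_i}\lfloor\theta^{n-i^2+s_i}\rfloor\quad\text{for }i^2\le n<i^2+i,$$
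and $a_n=\theta^n$ for all other $n$. Then $a_n/\theta^n\to1$, so $(xa_n)$ is almost geometric. The measure $\mu=(\delta_0+m)/2$ has $\dim(\mu)=-\infty$ and $\dim^+(\mu)=1/2$.

Run the construction of Proposition \ref{low} for the measure $m$, allowing only steps of length at most $k^{1/4}$ at time $k$. Stop at a time $i^2-O(\sqrt i)$ at which the current cell still has length at least $2\theta^{s_i-i^2}$. Replace this cell by a single $(i^2+i)$-cell inside it with left endpoint in $\theta^{s_i-i^2}\Z$, and resume. On the new cell, $xa_n$ is within $O(\theta^{n-i^2-i})$ of an integer for $i^2\le n<i^2+i$. So the limit set lies in $G(\mu)$, and the same mass distribution argument shows that its dimension is at least $1/2$. Hence $\dim_HG(\mu)=\dim^+(\mu)=1/2$.
\end{remark}

\end{document}
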